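# Instability of Static Dark Matter Halos in Myrzakulov $F(R,T)$ Gravity: A Vielbein Analysis for Arbitrary $F$

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that torsion in $F(R,T)$ gravity, with $R$ the Levi-Civita scalar curvature and $T$ the Weitzenböck torsion scalar, can replace galactic dark matter. We examine this proposal for an arbitrary function $F$. The lensing mass of a weak-field spherical galaxy is its baryonic mass divided by $F_R-F_T$, and a halo requires a gradient of $F_T$. We derive the short-wavelength dispersion relations around such a gradient, including the local Lorentz modes.

On the standard real vielbein, a static spherical halo whose lensing mass grows faster than $r^{3/8}$ is linearly unstable for every $F$. The supremum of the growth rates is at least $c/(r\sqrt{8\gamma})$, where $\gamma>0$ is the gravitational slip, and it is infinite for $\gamma<1$ unless the Hessian of $F$ is of one degenerate type, for which it is infinite in any such halo. Tuning $F$ can stabilize the radial mode, but not the nonradial modes with it. A second theorem needs no spatial symmetry and applies to a recently proposed teleparallel version of MOND.

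## I. Introduction

A gravitational substitute for a dark halo has to flatten rotation curves, deflect light by the observed amount, and survive for many orbital periods. Work on torsion theories has concentrated on the first two requirements.

Momeni and Myrzakulov [1] proposed that the $F(R,T)$ theory [2] in Weitzenböck spacetime produces the effects of dark matter geometrically. They reported a fit of $F=R+\alpha T^n$ with $n\simeq1.95$ and described the theory as free of instabilities. Their action is equivalent to $f(T,B)$ gravity [3]. Torsion halos were also studied in $f(T)$ gravity [4–6]. Most recently, Mendoza and Silva [7] obtained the $p$-Poisson action, including deep MOND, from a power of $|T|$. Milgrom had used a related construction based on the Christoffel symbols [8].

The known objections do not decide whether these halos are viable. The lensing obstruction of Soussa and Woodard [9] concerns purely metric theories. Acausality and strong coupling are known in $f(T)$ gravity [10–12], and cosmological perturbations of $f(T,B)$ gravity have been derived [13]. For static solutions, recent work uses sign conditions on $f_T$ and $f_{TT}$ and notes that these do not replace a perturbative analysis [14]. We know of no published stability analysis of these halos for general $F(R,T)$.

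This paper supplies one, and the outcome is opposite to the claim of [1]:

- A lensing halo exists only where $F_T$ varies (Sec. III).
- A static spherical halo with a realistic lensing profile is unstable on the light-crossing time or faster, whatever $F$ is (Theorem 1 and its corollary).
- A gradient instability also occurs in static solutions without spatial symmetry (Theorem 2).

Section II derives the field equations, Sec. III the halo and Sec. IV its perturbations. Section V proves the theorems, and Sec. VI states their limits. The work is analytic and fits no data.

## II. Theoretical Framework

### A. Geometry of Weitzenböck spacetime

We use signature $(-+++)$ and set $c=1$. For a vielbein $e^A{}_\mu$ with Levi-Civita derivative $\nabla$, define

$$
\omega_{\mu\nu\rho}=e_{A\nu}\nabla_\mu e^A{}_\rho=-\omega_{\mu\rho\nu},\qquad W_\nu=\omega^\mu{}_{\nu\mu}. \tag{1}
$$

The Weitzenböck derivative $D_\mu v_\nu=\nabla_\mu v_\nu+\omega_{\mu\nu}{}^\rho v_\rho$ annihilates the vielbein. It is therefore flat and metric compatible.

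### B. Torsion scalar and action

With the sign for which $T=6H^2$ in flat cosmology,

$$
T=\omega_{\mu\nu\rho}\omega^{\rho\nu\mu}-W_\nu W^\nu,\qquad R=-T-2\nabla_\nu W^\nu. \tag{2}
$$

The action is that of [1], with $F$ smooth near the background values of $(R,T)$:

$$
S=\frac1{2\kappa^2}\int d^4x\,e\,F(R,T)+S_m,\qquad \kappa^2=8\pi G. \tag{3}
$$

We write

$$
\psi=F_R,\qquad \phi=-F_T,\qquad \Omega=\psi+\phi,\qquad V=\psi R-\phi T-F, \tag{4}
$$

so that $dV=R\,d\psi-T\,d\phi$. We assume $\Omega>0$.

Let $\mathcal D=F_{RR}F_{TT}-F_{RT}^2$. Where $\nabla\phi\ne0$, the Hessian of $F$ is of one of three types.

| Type | Condition | Example |
|---|---|---|
| I | $\mathcal D\neq0$ | $R+\alpha_1R^2+\alpha_2T^2$ |
| II | $F_{RR}=F_{RT}=0$, $F_{TT}\ne0$ | $R+\alpha T^n$, and the model of [7] |
| III | $\mathcal D=0$, $j\equiv-F_{RT}/F_{TT}\neq0$ | $R+\alpha(R+T)^2$ |

The list is complete, because $\mathcal D=F_{TT}=0$ gives $F_{RT}=0$ and hence $\nabla\phi=0$. The type is locally constant on an open dense subset of $\{\nabla\phi\neq0\}$, and we work at points of that subset.

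### C. Field equations via vielbein variation

The variation of $eF$ equals that of $e(\psi R-\phi T-V)$ at fixed $\psi,\phi,V$. By (2), the latter is $e(\Omega R-2W\cdot\nabla\phi-V)$ up to a divergence. Put $\delta e_A{}^\mu=\varepsilon^\mu{}_\nu e_A{}^\nu$ and use $eW^\nu=e_A{}^\nu\partial_\mu(e\,e^{A\mu})$. One integration by parts gives

$$
\delta\!\int e\,W\cdot\nabla\phi=\int e\,\varepsilon^{\mu\nu}\left[(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\phi-\Theta_{\mu\nu}\right],
$$

$$
\Theta_{\mu\nu}=\omega_{\mu\nu\rho}\nabla^\rho\phi-W_\nu\nabla_\mu\phi+g_{\mu\nu}W\cdot\nabla\phi. \tag{5}
$$

Adding the standard variation of $e\,\Omega R$, we obtain the sixteen equations

$$
\Omega G_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)\psi+\tfrac12Vg_{\mu\nu}+\Theta_{\mu\nu}=\kappa^2\mathcal T_{\mu\nu}, \tag{6}
$$

where $\mathcal T_{\mu\nu}$ is the symmetric stress tensor of the baryons.

### D. Level surfaces of $F_T$

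Let $\Sigma$ be a timelike level surface of $\phi$, with unit normal $e_\perp$ and extrinsic curvature $K_{ij}$. A prime denotes the derivative along $e_\perp$. Indices $i,j,k$ are tangent to $\Sigma$, and bars mark its intrinsic derivatives and curvature. Define

$$
E_{ij}=\omega_{i\perp j},\qquad C_{ij}=K_{ij}-E_{ij},\qquad \hat X_{ij}=X_{ij}-Xg_{ij},
$$

where $X=X^i{}_i$ for any tangential tensor. The antisymmetric part of (6) is

$$
E_{[ij]}=0,\qquad \omega^i{}_{ji}=0. \tag{7}
$$

The only nonzero components of $\Theta$ are then $\Theta_{ij}=-\phi'\hat E_{ij}$.

Call a point *aligned* if $\omega_{ijk}=0$ there. At such a point,

$$
T=E^{ij}\hat E_{ij},\qquad G_{\perp\perp}=\tfrac12T-K^{ij}\hat E_{ij}. \tag{8}
$$

The first identity follows from (2) and (7).

For the second, note that $C_{ij}$ is the second fundamental form of $\Sigma$ for the flat connection $D$. By the Gauss equation, the connection induced by $D$ has scalar curvature $-C^{ij}\hat C_{ij}$. This differs from $\bar R$ by the divergence of $\omega^i{}_{ji}$ and by terms quadratic in $\omega_{ijk}$, and both vanish. Substitution in $G_{\perp\perp}=-\frac12(K^{ij}\hat K_{ij}+\bar R)$ gives (8).

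## III. Dark Matter Sector

The real static spherical vielbein [15] is

$$
e^0=N(l)\,dt,\qquad e^A=\hat x^A\,dl+r(l)\,d\hat x^A\quad(A=1,2,3), \tag{9}
$$

where $\hat x$ is the unit position vector. The *standard branch* has $r'>0$ and reduces to the Cartesian frame in flat space. Set

$$
a=\frac{N'}N,\qquad b=\frac{r'-1}r.
$$

Every point is aligned, $\omega_{\perp\mu\nu}=0$ and $W_j=0$. With the time direction listed first,

$$
E^i{}_j={\rm diag}(a,b,b),\qquad C^i{}_j={\rm diag}(0,1/r,1/r),\qquad T=-2b(2a+b). \tag{10}
$$

For baryons of density $\rho$ and negligible pressure, the $\perp\perp$ and $tt$ components of (6) are

$$
\frac2r\left[\Omega(a+b)+\psi'\right]=\tfrac12(\Omega T-V)-(a+2b)\psi', \tag{11}
$$

$$
\left[r^2(2\Omega b+\psi')\right]'=r^2\left(\Omega b^2+2b\psi'-\tfrac12V-\kappa^2\rho\right). \tag{12}
$$

In a weak field, $ra$ and $rb$ are of order $\epsilon\ll1$. The gradients of the two metric potentials are then $a$ and $-b$, and light responds to their mean. We define the slip $\gamma$, a related parameter $w$, and the lensing mass $M_L$ by

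$$
\gamma=-\frac ba,\qquad w=-\frac{a+b}{2b}=\frac{1-\gamma}{2\gamma},\qquad GM_L=\tfrac12r^2(a-b). \tag{13}
$$

We allow $\Omega$ to vary by order one. In the weak-field formulas we neglect the cosmological constant, which is the constant part of $V$. Since $V'=R\psi'-T\phi'$, the remaining part is $O(\epsilon^2/r^2)$. To leading order, (11) and (12) then give, for a galaxy with a regular centre,

$$
\psi'=-\Omega(a+b),\qquad M_L(r)=\frac{M_b(r)}{\Omega(r)}, \tag{14}
$$

where $M_b$ is the enclosed baryonic mass. In particular, $r\psi'=O(\epsilon)$. Outside the baryons the lensing slope is therefore

$$
s\equiv\frac{d\ln M_L}{d\ln r}=-\frac{r\phi'}{\Omega}+O(\epsilon). \tag{15}
$$

An isothermal halo has $s=1$. It requires $\phi'<0$, and no dependence of $F$ on $R$ can take the place of this gradient.

## IV. Vielbein Perturbations

We use two standard local notions of linear instability. Here $\tau$ is the proper time of a static observer at the point considered.

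1. A number $\lambda$ is a *growth rate* at radius $r$ if the linearized equations have a sequence of approximate solutions proportional to $e^{\lambda\tau}Y_{\ell m}$, with $\delta\phi$ of unit size, supports shrinking to that radius, and relative errors tending to zero. Such $\lambda$ belong to the continuous spectrum.
2. There is a *gradient instability* at a point if the principal symbol has roots with ${\rm Re}\,\lambda>0$ proportional to the wave number.

Neither notion depends on boundary conditions or on matter elsewhere. We work in vacuum and make no weak-field approximation in this section.

### A. Linearized equations

Write $\delta e^A{}_\mu=e^{A\nu}(\frac12h_{\nu\mu}+\Lambda_{\nu\mu})$, with $h$ symmetric and $\Lambda$ antisymmetric. From (1),

$$
\delta\omega_{\mu\nu\rho}=D_\mu\Lambda_{\nu\rho}+\tfrac12(\nabla_\nu h_{\mu\rho}-\nabla_\rho h_{\mu\nu})+O(\omega h).
$$

Set $\chi_j=\Lambda_{\perp j}$, $\varpi_{ij}=\Lambda_{ij}$ and $y=\delta\phi/\phi'$. At an aligned point,

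$$
D_i\Lambda_{\perp j}=\bar\nabla_i\chi_j-C_i{}^k\varpi_{kj},\qquad D^i\Lambda_{ji}=\bar\nabla^i\varpi_{ji}+\hat C_j{}^i\chi_i. \tag{16}
$$

Up to undifferentiated terms in $h$, the equations $\delta\Theta_{[\mu\nu]}=0$ read

$$
\phi'\delta\omega^i{}_{ji}+(\hat E_{jk}-\omega_{\perp jk})\bar\nabla^k\delta\phi=0,\qquad
\phi'\delta\omega_{[i|\perp|j]}+W_{[j}\bar\nabla_{i]}\delta\phi=0. \tag{17}
$$

To the same accuracy,

$$
\delta T=2\hat E^{ij}\delta\omega_{i\perp j}, \tag{18}
$$

apart from terms in which $\omega_{\perp\mu\nu}$ multiplies $\delta\omega^i{}_{ji}$ or $\delta\omega_{[i|\perp|j]}$. These extra terms vanish in spherical symmetry. Normal derivatives of $\Lambda$ occur in none of these equations.

We treat $\delta\psi$ and $\delta\phi$ as further unknowns, tied to $\delta R$ and $\delta T$ by the Hessian:

$$
\begin{aligned}
&\text{I:}&&\delta T=-\Upsilon\,\delta\phi+O(\delta\psi),\quad \delta R=O(\delta\phi,\delta\psi),\quad \Upsilon=F_{RR}/\mathcal D;\\
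&\text{II:}&&\delta T=-\Upsilon\,\delta\phi,\quad \delta\psi=0,\quad \Upsilon=1/F_{TT};\\
&\text{III:}&&\delta T-j\,\delta R=-\delta\phi/F_{TT},\quad \delta\psi=j\,\delta\phi.
\end{aligned} \tag{19}
$$

The background obeys $\psi'=0$ in type II and $\psi'=j\phi'$ in type III.

### B. Short radial wavelength at fixed multipole

Take the background (9), of type I or II, with $b\neq0$. Set $h_{\perp\mu}=0$. Give every field the radial profile $e^{iql}u_0(\sqrt q\,(l-l_0))$, where $u_0$ is a smooth bump and $q\to\infty$.

Let $\delta\phi$ and $\Lambda$ be of order one, and let $h_{ij}$ and $\delta\psi$ be of order $1/q$. Then $\delta K_{ij}=\frac12h_{ij}'$ and $\delta\psi'$ are of order one. Freezing the coefficients at $l_0$ and differentiating only the phase produces relative errors $O(q^{-1/2})$.

The symmetric $ij$ equations and the equation for $\delta R$ are of order $q$, and the others are of order one. The perturbation is not a coordinate change, which would have $h_{\perp\perp}=2y'$.

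**Symmetric equations.** Since $G_{ij}=-\hat K_{ij}'+\cdots$, the $ij$ equations are $X_{ij}'=0$ at leading order, with

$$
X_{ij}=\Omega\,\delta\hat K_{ij}-g_{ij}\,\delta\psi'+\hat E_{ij}\,\delta\phi.
$$

Thus $X_{ij}=0$. In type II we have $\delta\psi=0$. In type I, $R=-2K'+\cdots$ and (19) require $\delta K=0$, and the trace of $X_{ij}$ gives $\delta\psi'=-\frac23E\,\delta\phi$. In both cases

$$
\delta K_{ij}=-\frac{\delta\phi}\Omega\left(E_{ij}-\frac\varsigma3Eg_{ij}\right), \tag{20}
$$

with $\varsigma=1$ in type I and $\varsigma=0$ in type II.

The remaining symmetric equations then hold automatically:

- The $j\!\perp$ equation is $\bar\nabla^iX_{ij}=0$, because $G_{j\perp}=\bar\nabla^i\hat K_{ij}$ and $\hat E_{ij}$ is covariantly constant on $\Sigma$.
- By (8) and $\delta V=-T\delta\phi$, the $\perp\perp$ equation is $-K^{ij}X_{ij}+\psi'\delta K=0$. Its last term vanishes in both types.

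**Torsion scalar.** In (18) we have $\delta\omega_{i\perp j}=D_i\Lambda_{\perp j}+\delta K_{ij}$. The term containing $\varpi$ drops out because $\hat E$ and $C$ commute. Using (19) and (20),

$$
\hat E^{ij}\bar\nabla_i\chi_j=-\frac{4b^2}r\,\mu\,y,\qquad
\mu\equiv-\frac{r\phi'}{8b^2}\left[\frac2\Omega\left(T+\frac{2\varsigma}3E^2\right)-\Upsilon\right]. \tag{21}
$$

The Hessian of $F$ now enters only through the real number $\mu$, which is independent of $\lambda$ and $\ell$.

**Lorentz modes.** Let $I,J$ label directions on the sphere, and put $L=\ell(\ell+1)$, $\zeta=r\lambda$ and $x=\zeta^2$. Suppressing the time dependence and the radial profile, take the even-parity fields

$$
2by=\xi\,Y_{\ell m},\qquad \chi_\tau=u\,Y_{\ell m},\qquad \chi_I=rv\,\bar\nabla_IY_{\ell m},\qquad \varpi_{I\tau}=rz\,\bar\nabla_IY_{\ell m},
$$

with $\varpi_{IJ}=0$. By (10),

$$
\hat E^i{}_j={\rm diag}(-2b,\,2bw,\,2bw),\qquad \hat C^i{}_j=-\frac1r\,{\rm diag}(2,1,1).
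$$

The $\tau$ and $I$ components of the first equation in (17), the second equation in (17), and (21) become, in this order,

$$
\begin{aligned}
Lz-2u-\zeta\xi&=0, & \zeta z+v-w\xi&=0,\\
\zeta v-u+z&=0, & \zeta u-wLv+\mu\xi&=0.
\end{aligned} \tag{22}
$$

For $\ell\ge1$ and $2x+L-2\neq0$, the first three give

$$
z=\frac{(1+2w)\,\zeta\,\xi}{2x+L-2},\qquad v=w\xi-\zeta z,\qquad u=w\zeta\xi+(1-x)z.
$$

The fourth then yields the dispersion relation

$$
\boxed{\,x^2-(1+2\mu+2wL)\,x+(L-2)(w^2L-\mu)=0.\,} \tag{23}
$$

For $\ell=1$ its roots are $0$ and $1+2\mu+4w$. The zero root is the one expected from translation invariance. For $\ell=0$ only the first and last equations of (22) exist, and they give $x=2\mu$.

Every root that is positive or nonreal satisfies $2x+L-2\neq0$ when $\ell\geq1$. It therefore gives a growth rate with ${\rm Re}\,\lambda>0$.

### C. Short tangential wavelength

Now take an aligned point of any static solution, of any type. Consider waves $e^{\lambda\tau+ikx^1}$ that vary slowly along $e_\perp$. Here $x^1$ is a spatial direction in $\Sigma$, and $k\to\infty$ with $\lambda/k$ fixed.

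Let $y$, $\delta\psi$, $\varpi$ and a scalar $\sigma$ be of order one, and set

$$
\chi_j=\bar\nabla_j\sigma-W_jy,\qquad
h_{\mu\nu}=-\frac{\delta\psi}\Omega\,g_{\mu\nu}-\frac{2\phi'\sigma}\Omega\,e_{\perp\mu}e_{\perp\nu}. \tag{24}
$$

This $\chi$ solves the second equation in (17) at orders $k^2$ and $k$.

At order $k^2$, the only nonzero part of $\delta\Theta$ is $\phi'(g_{ij}\bar\Box-\bar\nabla_i\bar\nabla_j)\sigma$. The second term of $h$ cancels it in (6), and the first term cancels the derivatives of $\delta\psi$. All the symmetric equations therefore hold at this order.

At order $k$, the first equation in (17) is

$$
\bar\nabla^i\varpi_{ji}+\hat C_j{}^i\bar\nabla_i\sigma+(\hat E_{jk}-\omega_{\perp jk})\bar\nabla^ky-\frac1\Omega\bar\nabla_j\delta\psi=0.
$$

It can be solved for $\varpi$ exactly when its divergence vanishes. Define $\mathcal P=\hat E^{ij}\bar\nabla_i\bar\nabla_j$ and $\mathcal Q=\hat C^{ij}\bar\nabla_i\bar\nabla_j$. The divergence condition, Eq. (18) and the curvature of $h$ give, at order $k^2$,

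$$
\mathcal Q\sigma+\mathcal Py-\frac{\bar\Box\,\delta\psi}\Omega=0,\qquad
\delta T=2\mathcal P\sigma,\qquad
\delta R=\frac{\bar\Box(3\delta\psi+2\phi'\sigma)}\Omega. \tag{25}
$$

**Types I and II.** By (19), $\delta T=\delta R=0$ at this order in type I, and $\delta T=\delta\psi=0$ in type II. The determinants of the resulting systems are proportional to $\bar\Box\,\mathcal P^2$ and $\mathcal P^2$. In both cases

$$
\mathcal P=0 \tag{26}
$$

is a characteristic equation, with null vector $y\ne0$, $\sigma=\delta\psi=0$.

**Type III.** Here $\delta\psi=\psi'y$ and $\delta T=j\,\delta R$. With $\tilde{\mathcal P}=\mathcal P-(\psi'/\Omega)\bar\Box$, the system is

$$
\mathcal Q\sigma+\tilde{\mathcal P}y=0,\qquad 2\tilde{\mathcal P}\sigma=\frac{3\psi'^2}{\Omega\phi'}\,\bar\Box y.
$$

On the spherical background,

$$
\bar\Box=-(\lambda^2+k^2),\qquad \mathcal Q=\frac{2\lambda^2+k^2}r,\qquad \tilde{\mathcal P}=\beta(\lambda^2-\tilde wk^2),
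$$

where we define, for $\beta\neq0$,

$$
\beta=2b+\frac{\psi'}\Omega,\qquad \tilde w=-\frac{a+b+\psi'/\Omega}\beta,\qquad Z=-\frac{3\psi'^2}{2\Omega r\phi'\beta^2}. \tag{27}
$$

The determinant vanishes when $\nu=\lambda^2/k^2$ satisfies

$$
(\nu-\tilde w)^2+Z(\nu+1)(2\nu+1)=0. \tag{28}
$$

## V. Stability Constraints

### A. Spherical halos

**Theorem 1.** *Let (9) be a vacuum solution near a radius at which $\Omega>0$, $\phi'\ne0$ and $a>0>b$.*

*(i) In types I and II, the growth rates satisfy*

$$
\sup_\ell\,{\rm Re}\,\lambda\ \ge\ \frac1{r\sqrt{8\gamma}}.
$$

*The supremum is infinite if $\gamma<1$.*

*(ii) In type III there is a gradient instability whenever $0<Z<4(1+\tilde w)(1+2\tilde w)$.*

On the standard branch, $a>0>b$ says that gravity attracts and that the Misner–Sharp mass $\frac r{2G}(1-r'^2)$ is positive.

*Proof.* (i) We have $1+2w=1/\gamma>0$. The discriminant of (23) is

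$$
\Delta=(1-2\mu)^2+4L(1+2w)(w+\mu). \tag{29}
$$

There are four cases.

1. Suppose $w>0$, that is, $\gamma<1$. Both roots are $wL+O(\sqrt L)$, so ${\rm Re}\,\lambda\to\infty$ as $\ell\to\infty$.

2. Suppose $w=0$. If $\mu\ne0$, the roots are $\pm\sqrt{\mu L}+O(1)$. For either sign of $\mu$, one of them has ${\rm Re}\sqrt x\to\infty$. If $\mu=0$, the dipole has $x=1$.

3. Suppose $w<0$ and $\mu\le|w|/2$. Then $\Delta<0$ for large $L$, and
$$
{\rm Re}\,x=-|w|L+O(1),\qquad ({\rm Im}\,x)^2=\frac{|w|-\mu}\gamma\,L+O(1).
$$
Hence, as $\ell\to\infty$,
$$
({\rm Re}\sqrt x)^2\ \longrightarrow\ \frac{|w|-\mu}{4\gamma|w|}\ \ge\ \frac1{8\gamma}.
$$

4. Suppose $w<0$ and $\mu>|w|/2$. The monopole has $x>|w|$ and the dipole has $x>1-3|w|$. One of these exceeds $1/4$, and $1/4>1/(8\gamma)$ because $\gamma>1$.

(ii) The discriminant of (28) is $Z\left[Z-4(1+\tilde w)(1+2\tilde w)\right]$, which is negative under the hypothesis. So $\nu$ is not real, and one of $\lambda=\pm k\sqrt\nu$ has a positive real part proportional to $k$. ∎

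**Corollary.** *Consider a weak-field halo on the standard branch, outside the baryons, with $a>0$ and $\gamma>0$. Suppose that on some radial interval*

$$
s>\frac38\left(\frac{1-\gamma}{1+\gamma}\right)^2, \tag{30}
$$

*with a margin that stays finite as $\epsilon\to0$. Then the halo is linearly unstable for every $F$, with growth rates at least as large as the bound in Theorem 1(i). In particular, $s>3/8$ suffices for every $\gamma>0$.*

*Proof.* By (15), $\phi'<0$ on the interval, which therefore contains a point of locally constant type. Types I and II are covered by Theorem 1(i).

In type III, $\psi'\ne0$ and hence $Z>0$. Equations (14), (15) and (27) give, to leading order,

$$
\beta=b-a,\qquad \tilde w=0,\qquad Z=\frac3{2s}\left(\frac{1-\gamma}{1+\gamma}\right)^2.
$$

Condition (30) is $Z<4$, so Theorem 1(ii) applies and the rates are unbounded. ∎

### B. Galaxies without spatial symmetry

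**Theorem 2.** *Consider a vacuum solution with $e^0=N\,dt$ and with spatial legs that are independent of $t$ and orthogonal to $\partial_t$. Let $P$ be a point of type I or II at which $\nabla N$ is parallel to $\nabla\phi\neq0$. Put $a=N'/N$, and let $b_1\le b_2$ be the eigenvalues of the spatial block of $E_{ij}$ at $P$. If*

$$
b_1+b_2<0<a+b_2,
$$

*there is a gradient instability at $P$, with*

$$
\lambda^2=-\frac{a+b_2}{b_1+b_2}\,k^2.
$$

*In type II, the inequality $a+b_2>0$ holds automatically if the spatial block of $K_{ij}$ is positive definite at $P$ and $V<2\Omega b_1b_2$.*

Points with $\nabla N$ parallel to $\nabla\phi$ exist on every closed spatial level surface of $\phi$, since $N$ has extrema on it.

*Proof.* For this vielbein, the components $\omega_{ijk}$ with a time index either vanish or are proportional to $\bar\nabla N$. They are therefore zero at $P$. Equation (7) then makes the trace of the remaining two-dimensional block vanish. A tensor with the symmetry of $\omega$ in two dimensions is determined by its trace, so $P$ is aligned.

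We have $E^i{}_j={\rm diag}(a,b_1,b_2)$. For a wave along the first eigenvector,

$$
\mathcal P=(b_1+b_2)\lambda^2+(a+b_2)k^2,
$$

and (26) gives the stated rate.

In type II, $\psi$ is constant, so the $\perp\perp$ equation is $\Omega G_{\perp\perp}=-V/2$. By (8), with $T=-2a(b_1+b_2)-2b_1b_2$, this becomes

$$
K_{11}(a+b_2)+K_{22}(a+b_1)=b_1b_2-\frac V{2\Omega}. \tag{31}
$$

The right side is positive by hypothesis, and $K_{11},K_{22}>0$. Since $b_2\ge b_1$, it follows that $a+b_2>0$. ∎

### C. Application to proposed models

**The model of [1].** The Lagrangian $R+\alpha T^n$ is of type II when $\alpha n(n-1)\ne0$. In any weak-field type II solution, (14) gives $b=-a$, so $w=0$ and $T=2a^2$ to leading order.

Outside the baryons, (14) also gives $\Omega^2T\propto r^{-4}$. Since $\Upsilon\phi'=-T'$, Eq. (21) yields

$$
\mu=-\frac r{8b^2}\,\frac{(\Omega^2T)'}{\Omega^2}=1.
$$

The roots of (23) are then $\ell+2$ and $1-\ell$. Wherever $T'\neq0$, each multipole grows at the rate

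$$
\lambda=\frac{\sqrt{\ell+2}}r, \tag{32}
$$

to leading order in $\epsilon$ at fixed $\ell$. This rate is independent of $\alpha$ and $n$.

The fitted model also fails to give flat rotation curves on the standard branch. A flat curve $a=v_c^2/r$ requires $\Omega\propto1/r$ by (14). The function $\Omega=1-\alpha n(2v_c^4/r^2)^{n-1}$ has this form on no interval.

**The model of [7].** In our conventions $F=-f(T)$, with $f$ a positive multiple of $T^{p/2}$. Equation (32) again holds, and $V=(1-p/2)f<0$ for $p>2$.

Suppose a static galaxy of any shape has the first-order vielbein $e^0=(1+\Phi)dt$, $e^A=(1-\Phi)dx^A$. Then $b_1=b_2=-a$ to leading order. Theorem 2 gives a gradient instability on every closed, strictly convex level surface in the vacuum region across which gravity pulls inward. In the spherical case, (31) gives $w=(p-1)v_c^2/(2p)$, so deep MOND ($p=3$) has $\lambda\simeq v_ck/\sqrt3$ at large $k$.

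## VI. Discussion

### Origin of the instability

Each level surface of $F_T$ carries an effective stress proportional to $\hat K_{ij}-\hat C_{ij}$, which has the Brown–York form [16]. The parameter $w$ is the ratio of its tangential pressure to its energy density. For $w>0$ the sheet is under compression and buckles. This resembles the warping instability of self-gravitating membranes found by Yang, Bonga and Pan [17]. Theorem 1 shows that putting the sheet under tension does not help while $a>0>b$.

### Why radial modes are insufficient

Consider a type I background with $\psi'\ne0$. Add to $F$ a term $\frac12\vartheta\,U(R,T)^2$, where $U=0$ is the curve that the background traces locally in the $(R,T)$ plane. The background remains a solution.

The quantity $\Upsilon$ becomes a fractional linear function of $\vartheta$, with determinant proportional to $\psi'^2$. It therefore takes every real value but one, and $\mu$ can be made negative. The short-wavelength radial mode is then stable, so a spherically symmetric calculation would miss the instability. The proof of Theorem 1 shows that it moves to high multipoles.

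### Comparison with observed halos

Weak lensing indicates $s\simeq1$ far beyond the stellar discs of isolated galaxies [18]. A kiloparsec-scale measurement gives $\gamma=0.97\pm0.09$ [19]. These values satisfy (30) by a wide margin.

At $r=10$ kpc, Theorem 1 implies modes with e-folding times below $10^5$ yr. The orbital period there is about $3\times10^8$ yr for a speed of 200 km/s.

### Limits of the result

The theorems concern the classical linearized equations, in the local sense of Sec. IV. The wavelength at which that description becomes accurate depends on $F$, and we do not determine the nonlinear outcome. The following cases remain outside the proofs.

- **The reflected branch $r'<0$.** Here $T=-8/r^2$ even in flat space, and attractive gravity means $ab>0$. Equation (23) still holds. Since $1+2w<0$, Eqs. (23) and (29) show that these modes grow exactly when $\mu>0$. We do not exclude $\mu\le0$ on this branch.
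- **Other static configurations.** We do not treat complex vielbeins, type III profiles that violate (30), or nonspherical solutions outside the hypotheses of Theorem 2.
- **Time-dependent halos.** An oscillating scalaron [20] is an example. It behaves as particle dark matter.
- **The metric-affine theory of the same name** [21], whose field equations are different.

## VII. Conclusion and Outlook

In $F(R,T)$ gravity, excess lensing around a weak-field spherical galaxy requires a gradient of $F_T$. On the standard real vielbein, that gradient makes any static halo with a realistic profile linearly unstable, on the light-crossing time or faster. The conclusion holds for every $F$, so no choice of parameters or of curvature–torsion coupling can rescue the static halo interpretation of [1] on this branch.

Three problems remain open:

1. The extension of the bound in Theorem 1(i) to disc galaxies whose level surfaces are under tension.
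2. The stability of the reflected branch for general $F$.
3. The existence of long-lived, time-dependent torsion halos.
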